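# Tangent cones are invariant under bi-Hölder maps with exponent close to one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampaio proved that bi-Lipschitz equivalent subanalytic germs have bi-Lipschitz equivalent tangent cones. We show that a bi-α-Hölder equivalence with α close enough to 1 already forces the tangent cones to be homeomorphic, in every dimension and for arbitrary singularities. This answers a question of Huynh, Nguyen, Nguyen and Vu. The homeomorphism can be chosen to commute with a dilation. It can also be chosen bi-Lipschitz if α = 1, or if the links of the cones are Lipschitz manifolds (orientable in dimension three).

## 1. Introduction

"Definable" refers to a fixed polynomially bounded o-minimal structure on the real field. Subanalytic germs are the main example. For a definable set $X\ni0$, the tangent cone $C(X)$ is the set of limits of sequences $x_i/t_i$ with $x_i\in X$ and $t_i\downarrow0$. Its *link* is its intersection with the unit sphere. Two germs are *bi-α-Hölder equivalent* if there is a homeomorphism of germs $\varphi:(X,0)\to(Y,0)$, not necessarily definable, such that $\varphi$ and $\varphi^{-1}$ are α-Hölder for the outer metrics.

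### Previous results

Sampaio [S1] proved that for α = 1 the cones $C(X)$ and $C(Y)$ are bi-Lipschitz homeomorphic. For subanalytic $\varphi$ this is due to Bernig and Lytchak [BL]. The theorem has since been extended to wider classes of sets [KP2, SS] and to cones at infinity [FS]. N. X. V. Nguyen gave a criterion for two tangent cones to be bi-Lipschitz equivalent (see [HNNV, §1]).

Sampaio's proof takes a limit of the rescalings $\varphi(tx)/t$, and this fails for α < 1. For example, $z\mapsto ze^{i(\log|z|)^2}$ is bi-α-Hölder for all α < 1, but its rescalings are not equicontinuous.

Sampaio [S2] later showed that a complex analytic germ which is bi-α-Hölder equivalent to a Euclidean germ for all α < 1 is smooth. The best general result I know is due to Huynh, Nguyen, Nguyen and Vu [HNNV]: for α close to 1, the tangent cones have the same dimension and their links have isomorphic homotopy groups. They ask whether equivalence for all α < 1 implies that the cones are bi-Lipschitz equivalent (their Question 2), or at least homeomorphic (their Question 3).

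### New results

**Theorem A.** *Let $(X,0)$ and $(Y,0)$ be definable germs. There is $\alpha_0=\alpha_0(X,Y)<1$ such that, if the germs are bi-α-Hölder equivalent for some $\alpha\in[\alpha_0,1]$, then there is a homeomorphism*
$$\Phi:C(X)\to C(Y)\qquad\text{with}\qquad \Phi(2v)=2\Phi(v)\ \text{ for all } v.$$
*Moreover, such a $\Phi$ can be chosen bi-Lipschitz in each of the following cases:*

*(a) α = 1;*

*(b) the links of both cones are closed Lipschitz manifolds, orientable if they have dimension three.*

The first assertion settles Question 3. Part (b) settles Question 2 for a class that includes all complex analytic germs with smooth reduced projectivized tangent cones. Part (a) is Sampaio's theorem with a stronger conclusion: it shows that the links $L,L'$ have bi-Lipschitz homeomorphic products $L\times S^1$ and $L'\times S^1$. I do not settle Question 2 for arbitrary singular links, and $\alpha_0$ is not effective.

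**Corollary B.** *Let $X_1,\dots,X_p\subset X$ and $Y_1,\dots,Y_p\subset Y$ be definable germs containing $0$. There is $\alpha_0<1$ such that, if some bi-α-Hölder equivalence $X\to Y$ with $\alpha\ge\alpha_0$ maps each $X_i$ onto $Y_i$, then some homeomorphism $C(X)\to C(Y)$ commuting with $v\mapsto 2v$ maps each $C(X_i)$ onto $C(Y_i)$.*

With $X=Y=\mathbb R^n$, this gives invariance of the embedded topological type of the tangent cone under ambient equivalences. It also extends to these Hölder maps the Koike–Paunescu theorem [KP1] on the invariance of $\dim(C(X_1)\cap C(X_2))$.

### Method

At a very small scale $t$, the map $\varphi$ induces a discontinuous correspondence between the cones. Its errors are positive powers of $t$, and its distortion is $t^{-o(1)}$. We prove that every such correspondence is locally close to a homeomorphism (Theorem 7.1).

Several ideas are borrowed. The induction over strata and the gluing follow Perelman's stability theorem, as presented in [K]. Lemma 3.1 is a form of Edwards' wrapping-up construction (see [Si]). The compactification of bounded homeomorphisms in §5 is a device from bounded topology, used for instance by Anderson and Hsiang. The negligible numbers of §4 come from Robinson's asymptotic fields.

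## 2. Conventions and cited theorems

We use sup norms throughout. $B(x,r)$ and $N_r(A)$ denote open balls and neighbourhoods in the space under discussion. A *fan* is a nonempty union of sets $J_1\times\dots\times J_N\subset\mathbb R^N$, where each $J_i$ is $\{0\}$, $[0,\infty)$ or $(-\infty,0]$. A fan is invariant under dilations and is a subcomplex of the unit cubical lattice. Products of fans are fans, and $\mathbb R^k$ is a fan.

**(T1) Deformation** (Siebenmann [Si]; see the Deformation Lemma in [K]). Let $P$ be a compact polyhedron, $W\subset P$ open, $D\subset W$ compact, and $\varepsilon>0$. There is $\delta>0$ such that every open embedding $W\to P$ moving points at most $\delta$ agrees on $D$ with an open embedding $P\to P$ moving points at most $\varepsilon$.

**(T2) Approximation** (Chapman–Ferry [CF]; Ferry–Weinberger, and Jakobsche together with the Poincaré conjecture, in low dimensions; stated for all dimensions in [LN, §4]). Let $M,M'$ be closed topological $k$-manifolds with metrics, and let $\varepsilon>0$. There is $\delta>0$ such that every δ-equivalence $F:M\to M'$ is ε-close to a homeomorphism. Here a δ-equivalence is a homotopy equivalence whose two homotopies have tracks of diameter less than δ, measured in $M'$.

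**(T3) Double suspension** (Cannon [C], Edwards). If $L$ is a compact polyhedron and $L\times S^1$ is a homology $k$-manifold, then $L\times S^1$ is a topological manifold. This is a standard consequence of the double suspension theorem. For $k\le4$, $L$ is already a manifold.

Two further results are needed only for Theorem A(b).

**(T4)** (Sullivan; see [TV].) A homeomorphism between closed Lipschitz manifolds of dimension other than 4 is a uniform limit of bi-Lipschitz homeomorphisms.

**(T5)** (Turaev [T], Kwasik–Schultz [KS], with geometrization.) Topologically h-cobordant closed orientable 3-manifolds are homeomorphic.

## 3. Wrapping and gluing

Let $L,L'$ be metric spaces and let $Q\subset\mathbb R^n$ be a product of open intervals. A *$D$-pair over $Q$* consists of continuous maps
$$h:L\times Q\to L'\times\mathbb R^n,\qquad h':L'\times Q\to L\times\mathbb R^n$$
which move the $\mathbb R^n$-coordinate by at most $D$, and satisfy $h'h=\mathrm{id}$ and $hh'=\mathrm{id}$ wherever defined. Put $c_n=12\cdot6^n$.

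**Lemma 3.1 (wrapping).** *Let $Q$ be bounded and let $(h,h')$ be a 1-pair over $N_{c_n}(Q)$. Then there is a homeomorphism $H:L\times\mathbb R^n\to L'\times\mathbb R^n$ which equals $h$ over $Q$ and moves the $\mathbb R^n$-coordinate by at most $c_n$. If $n=1$, then $H$ commutes with a nontrivial translation. If $h,h'$ are locally Lipschitz, so are $H^{\pm1}$.*

*Proof.* We treat one coordinate $s$ at a time. Suppose that $(h,h')$ is a 1-pair over $(-20,T+20)\times N_2(Q')$, with $T\ge40$. Let $\tau(s)=s+T$. Choose increasing piecewise linear homeomorphisms $p,q$ of $\mathbb R$ with
$$p=\mathrm{id}\text{ on } s\le2,\quad p=\tau\text{ on } s\ge3,\qquad q=\tau\text{ on } s\le1,\quad q=\mathrm{id}\text{ on } s\ge T+2.$$
Let these act on the $s$-coordinate. Over $[-15,15]\times Q'$ define
$$G=\tau^{-1}h\,q\,h'\,p\,h,\qquad G'=h'\,p^{-1}h\,q^{-1}h'\,\tau .$$
All intermediate $s$-values lie in $[-17,T+17]$, so these maps are defined. They are mutually inverse wherever composable. The displacement bound gives
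$$G=\tau^{-1}h\tau\ \ (s\le1),\quad G=h\ \ (s\ge4),\qquad G'=\tau^{-1}h'\tau\ \ (s\le0),\quad G'=h'\ \ (s\ge3).$$
In between, $G$ sends $s\in[1,4]$ into $[-2,7]$, and $G'$ sends $s\in[0,3]$ into $[-3,6]$. The other coordinates move by at most 3.

Define $H=G$ for $|s|\le15$ and $H=h$ for $4\le s\le T+1$, and extend by $H\tau=\tau H$. The displayed identities show that this is consistent. Define $H'$ likewise from $G'$ and from $h'$ on $[3,T]$. Checking $|s|\le9$ and $9\le s\le T-9$ separately shows that $(H,H')$ is a 6-pair over $\mathbb R\times Q'$.

After translating and rescaling, this turns a $D$-pair over $N_{60D}(Q)$ into a $6D$-pair over the box $Q$ with one bounded side replaced by $\mathbb R$, without changing $h$ over $Q$. Apply it $n$ times. The total margin used is $60(1+6+\dots+6^{n-1})\le c_n$. ∎

We obtain the displacement bound by reparametrizing a radius. Given levels $0<a_{-m}<\dots<a_m$, let $u:(0,\infty)\to\mathbb R$ be an increasing homeomorphism, affine on each $[a_i,a_{i+1}]$, with $u(a_i)=i/2$. Call $r,r'\ge0$ *interlaced* if, for $-m\le i<m$,
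$$r\le a_i\Rightarrow r'<a_{i+1},\qquad r'\le a_i\Rightarrow r<a_{i+1}.$$
If they are interlaced and one lies in $[a_{1-m},a_{m-1}]$, then both lie in $(a_{-m},a_m)$ and
$$|u(r)-u(r')|\le1.\tag{3.1}$$
Indeed, $r\in[a_i,a_{i+1}]$ forces $r'\in(a_{i-1},a_{i+2})$.

Next let $K\subset\mathbb R^N$ be a fan, $Z$ a topological space, and $g:Z\to K$ any function. An *ε-chart over $A\subset K$* is an open embedding $h:U\to Z$, with $U\supset A$ open in $K$, such that
$$|gh(y)-y|\le\varepsilon\ \text{ on }U,\qquad h(U)\supset g^{-1}(A).$$

**Lemma 3.2 (gluing).** *There is $\delta=\delta(N)\in(0,1/10]$ with the following property, for all $K,Z,g,A$ and $s>0$. If there is a $\delta s$-chart over $B(a,10s)$ for every $a\in A$, then there is an $s$-chart over $A$.*

*Proof.* By dilation assume $s=1$. Let $V$ be the set of lattice points of $K$ at distance at most $1/2$ from some point of $A$. Every point of $A$ is within $1/2$ of a point of $V$. Each $v\in V$ has a δ-chart $h_v$ over $B(v,9)$.

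Split $V$ into its residue classes $V_1,\dots,V_\kappa$ modulo 20, where $\kappa=20^N$. Put $r_i=3-i/\kappa$. Let $U_i$ and $U_i'$ be the unions of the balls of radius $r_i$ and $r_{i+1}$, respectively, about the points of $V_1\cup\dots\cup V_i$. For $v\in V_{i+1}$ put
$$P_v=K\cap\{|y-v|\le6\},\qquad W_v=U_i\cap B(v,5),\qquad D_v=\overline{U_i'\cap B(v,4)}\subset W_v.$$
For a given $N$, only finitely many such triples occur up to translation. Set $\delta_\kappa=1/10$. Going downwards, choose $\delta_i\le\delta_{i+1}/2$ so that, for all these triples, (T1) with $\varepsilon=\delta_{i+1}/2$ applies to embeddings moving points at most $2\delta_i$. Put $\delta=\delta_0$.

We construct open embeddings $H_i:U_i\to Z$ with $|gH_i-\mathrm{id}|\le\delta_i$, starting from $U_0=\emptyset$. For $v\in V_{i+1}$, the map $h_v^{-1}H_i$ is defined on $W_v$. It is an open embedding moving points at most $2\delta_i$. Let $\theta_v:P_v\to P_v$ be given by (T1). Define $H_{i+1}=H_i$ on $U_i'$, and $H_{i+1}=h_v\theta_v$ on $B(v,r_{i+1})$.

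These definitions agree on overlaps and give a local homeomorphism with the required bound. Two points with the same image are less than 1 apart. So either both lie in $U_i'$, or both lie in one set $U_{i+1}\cap B(v,4)$ with $v\in V_{i+1}$, where $H_{i+1}=h_v\theta_v$. Hence $H_{i+1}$ is injective.

It remains to show that the image of $H_\kappa$ contains each $z\in g^{-1}(A)$. Choose $v\in V$ with $|g(z)-v|\le1/2$. Then $h_v^{-1}(z)\in B(v,1)$. The open embedding $e=h_v^{-1}H_\kappa$ of $B(v,2)$ moves points at most $1/5$. Hence the open set $e(B(v,3/2))$ meets $B(v,1)$, while its frontier does not. The ball $B(v,1)$ is star-shaped about $v$, so it lies in the image of $e$. ∎

## 4. Coarse equivalences

We work in an ultrapower over a nonprincipal ultrafilter on $\mathbb N$. An *internal* number, set or map is a sequence of ordinary ones, modulo the ultrafilter. Ordinary theorems apply to internal objects term by term (*transfer*).

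Fans and polyhedra are always standard, but we use the same letters for their nonstandard extensions. In §§4–7 all maps are internal, and topological terms have their transferred meaning.

Fix a positive infinitesimal $t$. A number $x$ is *negligible* if $|x|\le t^{1/m}$ for some standard $m$. A positive number that is not negligible is *visible*. Write $x\sim y$ if $|x-y|$ is negligible. Negligible numbers form a convex additive group. They remain negligible under $x\mapsto|x|^\theta$ for standard $\theta>0$, and under division by visible numbers.

There is no largest negligible number and no smallest visible number. The transferred least upper bound property therefore gives the following *overspill* principles.

* An internal property that holds for all negligible $r>0$ holds for some visible $r$.
* An internal property that holds for all sufficiently small visible $r$ holds for some negligible $r>0$.
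* An internal set of negligible numbers has a negligible upper bound. An internal set of visible numbers has a visible lower bound.

A *region* in a space is a subset, not necessarily internal, which contains a ball of visible radius about each of its points. A *coarse equivalence* $f:\Omega\to\Omega'$ between regions is an internal map for which there is an internal map $g$ such that:

* $f(\Omega)\subset\Omega'$ and $g(\Omega')\subset\Omega$;
* $f$ and $g$ preserve $\sim$ on these regions;
* $gf(y)\sim y$ on $\Omega$, and $fg(z)\sim z$ on $\Omega'$.

We call $g$ an *inverse* of $f$. Neither map is assumed continuous. However, overspill shows that for $y\in\Omega$ and visible $\varepsilon$ there is a visible $\rho$ with
$$f(B(y,\rho))\subset B(f(y),\varepsilon).\tag{4.1}$$
Consequently $f$ restricts to a coarse equivalence $\Omega_1\to\Omega'\cap g^{-1}(\Omega_1)$ for each subregion $\Omega_1\subset\Omega$.

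We write $f:(K,y)\to(K',y')$ if $f$ is a coarse equivalence between regions containing $y$ and $y'$, with $f(y)\sim y'$. Such equivalences of germs can be composed and inverted.

An *approximant* of $f$ is an open embedding $h$, defined on an internal open subset of $\Omega$, with $h\sim f$ pointwise. We call $f$ *approximable at $y$* if it has an approximant on a ball of visible radius about $y$.

In the next two lemmas, $f:\Omega\to\Omega'$ is a coarse equivalence between regions in fans $K,K'$, with inverse $g$.

**Lemma 4.1.** *Let $h$ be an approximant on $U$ and let $z\in\Omega'$. If $U$ contains a ball of visible radius about $g(z)$, then $z\in h(U)$.*

*Proof.* Put $y=g(z)$, and choose a visible $\rho$ with $B(y,2\rho)\subset U$. Any two points $a,b$ of a fan are joined in it by a path of diameter at most $|a-b|$: move linearly from $a$ to the point whose $i$-th coordinate is the median of $a_i,b_i,0$, and then to $b$.

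Thus $h(y)$ is joined to $z$ by a path of points $\sim z$. The frontier of the open set $h(B(y,\rho))$ consists of points $h(y')$ with $|y'-y|=\rho$. None of these is $\sim z$. So the path stays in $h(B(y,\rho))$. ∎

By this lemma and (4.1), inverses and composites of approximable equivalences between germs of fans are approximable.

Say that an internal set $A$ is *well inside* $\Omega$ if $N_\rho(A)\subset\Omega$ for some visible $\rho$.

**Lemma 4.2 (local to global).** *Suppose that $f$ is approximable at every point of $\Omega$. If $A$ is well inside $\Omega$ and $f(A)$ is well inside $\Omega'$, then $f$ has an approximant on an open set containing $A$.*

*Proof.* Choose a visible $\sigma$ with $Z=N_\sigma(f(A))\subset\Omega'$. By overspill, choose a visible $\rho$ such that $N_{3\rho}(A)\subset\Omega$ and $f(N_{3\rho}(A))\subset N_{\sigma/2}(f(A))$.

Let δ be as in Lemma 3.2. Call $(x,s)$ *good* if $g|_Z$ has a $\delta s$-chart over $B(x,10s)$, and *bad* otherwise. This is an internal property. By Lemma 3.2 at scale $\delta s$, if $(x,s)$ is bad, then $(x',\delta s)$ is bad for some $x'\in B(x,10s)$.

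Suppose that $(x_0,s_0)$ is bad, with $x_0\in A$ and $s_0\le\rho/20$ visible. We obtain an internal sequence of bad pairs $(x_i,s_i)$, $i\in{}^*\mathbb N$, with $s_i=\delta^is_0$ and $|x_{i+1}-x_i|<10s_i$. Its internal limit $x$ satisfies $|x-x_i|\le20s_i$.

Take an approximant $h$ on $B(x,\rho')$, with $\rho'\le\rho$ visible. Its image lies in $Z$. By Lemma 4.1 and overspill, it is an η-chart over $B(x,\rho'/2)$ for some negligible η. Let $i$ be the first index with $30s_i\le\rho'/2$. Then $s_i$ is visible, so $\eta\le\delta s_i$. Also $B(x_i,10s_i)\subset B(x,\rho'/2)$. Thus $(x_i,s_i)$ is good, a contradiction.

So for every sufficiently small visible $s$, all pairs $(x,s)$ with $x\in A$ are good. By overspill this also holds for some negligible $s$. Lemma 3.2 now gives an $s$-chart $h$ over $A$. It satisfies $gh\sim\mathrm{id}$, hence $h\sim f$. ∎

## 5. Filling in an axis

Write points of $\mathbb R^j\times C$ as $y=(x,w)$. The *axis* is $\{w=0\}$.

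**Proposition 5.1.** *Let $C,C'$ be fans, let $j\ge0$, and let $f:(\mathbb R^j\times C,0)\to(\mathbb R^j\times C',0)$ be a coarse equivalence. Suppose that, in some ball of visible radius about $0$,*

1. *$f(x,0)\sim(x,0)$, and*
2. *$f$ is approximable at every point with $w\not\sim0$.*

*Then $f$ is approximable at $0$.*

*Proof.* The inverse $g$ also satisfies (1) near $0$. After restricting the regions, we may assume that (1) and (2) hold throughout, and that $w(y)\sim0$ if and only if $w(f(y))\sim0$. If one of $C,C'$ is $\{0\}$, so is the other, and the identity is an approximant. Otherwise let $L,L'$ be their links.

*Step 1: an approximant off a negligible tube.* Fix a small visible $\rho_1$ and put $A_r=\{|y|<\rho_1,\ |w|>r\}$. For visible $r$, apply Lemma 4.2 to the restriction of $f$ to $\{w\not\sim0\}$. It gives an open embedding $h$ of $A_r$ with $|h-f|\le r$. By overspill such an $h$ exists for some negligible $r>0$. Fix this $r$ and $h$.

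Choose a small visible $\rho\le\rho_1$ with $g(B(0,\rho))\subset B(0,\rho_1/2)$. By Lemma 4.1,
$$h(A_r)\supset\{|z|<\rho,\ |w(z)|>r'\}$$
for every visible $r'$, and hence for some negligible $r'$.

*Step 2: wrapping.* Put $c=c_{j+1}$ and $m=6c+7$. Starting from $a_{-m}=\max(r,r')$, choose successively negligible levels $a_{-m}<\dots<a_m$ such that $|w(y)|$ and $|w(h(y))|$ are interlaced for all $y\in A_r$. This is possible because each choice only requires an upper bound for an internal set of negligible numbers.

By (1), some negligible $\eta>0$ bounds the change in $x$ under $h$ on $A_r\cap\{|w|\le a_m\}$. Off the axis, in both source and target, use the coordinates
$$w/|w|,\qquad \xi=x/\eta,\qquad u=u(|w|).$$
Let $R=\rho/(2\eta)$, an infinite number. By (3.1), $(h,h^{-1})$ is a 1-pair over $\{|\xi|<2R,\ |u|<3c+3\}$. Lemma 3.1 gives a homeomorphism
$$H:L\times\mathbb R^{j+1}\to L'\times\mathbb R^{j+1}$$
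which moves $(\xi,u)$ by at most $c$ and equals $h$ over $\{|\xi|<R,\ |u|<2c+3\}$.

*Step 3: extending over the axis.* Write $u_-=\max(-u,0)$, and put
$$\beta(\xi,u)=\Big(\frac{R}{R+u_-}\,\xi,\ u\Big),\qquad E=\beta H\beta^{-1}.$$
Suppose that $E$ sends a point over $(\xi,u)$ to a point over $(\xi',u')$. Then $|u'-u|\le c$, and
$$\xi'=\frac{R}{R+u'_-}\Big(\frac{R+u_-}{R}\,\xi+e\Big)\quad\text{with } |e|\le c.$$
Therefore
$$|\xi'-\xi|\le c\,\frac{|\xi|+R}{R+u'_-}.\tag{5.1}$$
The same estimates hold for $E^{-1}$. The right side tends to zero, in the internal sense and locally uniformly in ξ, as $u\to-\infty$. So $E$ extends, by the identity on the axis, to a homeomorphism $\mathbb R^j\times C\to\mathbb R^j\times C'$.

On $B(0,\rho/2)$, where $|\xi|<R$, define
$$\tilde h=E\ \text{ on }\{u<2c+3\}\text{ and on the axis},\qquad \tilde h=h\ \text{ on }\{u>c\}.$$
On the overlap we have $E=H=h$, so $\tilde h$ is a local homeomorphism. It is injective on each piece. Points with $u\le c$ have images with $u\le2c$. By interlacing, points with $u\ge2c+3$ have images with $u>2c$. Hence $\tilde h$ is an open embedding.

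On the first piece, $E$ changes $x$ by at most $2c\eta$, by (5.1), and both $w(y)$ and $w(E(y))$ are negligible. There $E(y)\sim(x,0)\sim f(y)$. So $\tilde h$ is an approximant. ∎

## 6. Euclidean targets

**Proposition 6.1.** *If $S$ is a fan, every coarse equivalence $f:(S,0)\to(\mathbb R^k,0)$ is approximable at $0$.*

*Proof.* If $k=0$, then $S=\{0\}$. So assume $k\ge1$. By Proposition 5.1 with $j=0$, it suffices to prove approximability at each $y_0$ whose norm is visible and sufficiently small. Let $g$ be an inverse of $f$, and let $L,L'$ be the links of $S,\mathbb R^k$.

*Step 1: passing to compact spaces.* Fix a large standard $m$. Choose a visible $a_m\le1$ such that the closed $a_m$-balls lie in the two regions. By overspill, choose successively visible $a_{m-1},\dots,a_0$, with $a_i\le a_{i+1}/2$, so that the interlacing implications hold for all pairs $(|y|,|f(y)|)$ and $(|g(z)|,|z|)$ with $|y|,|z|\le a_m$. At each stage any smaller visible choice also works. So, given $y_0$ with visible norm at most $a_0$, we may replace $a_0$ by $|y_0|$ and continue down to $a_{-m}$.

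On the annuli $a_{-m}\le|y|\le a_m$, the coordinates $(y/|y|,u(|y|))$ and their inverses preserve $\sim$. By (3.1), $f$ and $g$ move $u$ by at most 1 over $|u|<(m-1)/2$.

Apply the formulas in the proof of Lemma 3.1, with $n=1$, to $(f,g)$. The displacement estimates are unchanged. Each identity in that proof now holds up to $\sim$, since it uses finitely many cancellations and all the maps involved preserve $\sim$. On overlaps, choose either formula. Dividing by the period, we obtain mutually inverse coarse equivalences
$$F:M\to M',\qquad F':M'\to M,\qquad M=L\times S^1,\quad M'=L'\times S^1.$$
They represent $f$ and $g$, up to $\sim$, on balls of visible radius about $y_0$ and $f(y_0)$. Here $M$ is a standard compact polyhedron and $M'$ is a standard closed PL $k$-manifold. It suffices to show that $F'$ is approximable at every point.

*Step 2: $M$ is a manifold.* A compact polyhedron is a Lipschitz retract of a Euclidean neighbourhood. Average values of $F$ using a partition of unity of mesh $t$, then retract. Doing the same for $F'$, we may assume that both maps are continuous, having changed them only up to $\sim$. Retracted straight-line homotopies from $F'F$ and $FF'$ to the identities have negligible tracks.

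Fix a standard $x\in M$. By overspill we can choose successively small balls $U_1,V_1,U_2,V_2$ of visible radii such that
$$F(M\setminus U_1)\subset M'\setminus V_1,\quad F'(M'\setminus V_1)\subset M\setminus U_2,\quad F(M\setminus U_2)\subset M'\setminus V_2.$$
Here the $U_i$ are conical balls about $x$, the $V_i$ are balls about $F(x)$ in a standard PL chart, and the second radius in each pair is at most half the first. We get maps
$$H_*(M,M\setminus U_1)\to H_*(M',M'\setminus V_1)\to H_*(M,M\setminus U_2)\to H_*(M',M'\setminus V_2).$$
Because the tracks are negligible, both composites of consecutive arrows are induced by inclusions. These are isomorphisms, so the middle arrow is one too. By transfer, $M$ has the local homology of $\mathbb R^k$ at $x$. By (T3), $M$ is a closed topological $k$-manifold.

*Step 3: approximation.* Given a point of $M'$, choose a standard PL chart $[-3,3]^k\subset M'$ in which it lies in $B(0,1/2)$. Define $\tilde g:M\to\mathbb R^k$ to be $F$ where $F$ takes values in the chart, and $(4,\dots,4)$ elsewhere. Let $\delta=\delta(k)$ be as in Lemma 3.2.

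Let $v\in B(0,1)$ and let $s<1/20$ be visible. There is a homeomorphism ψ of $M'$, supported in the chart and with bi-Lipschitz constant $O(1/s)$, such that
$$\psi(y)=\frac{y-v}{20s}\quad\text{on }B(v,20s).$$
To construct it, first slide $B(v,1)$ to $B(0,1)$ and then stretch radially.

Both ψ and $\psi^{-1}$ preserve $\sim$. So $\psi F$ is an ε-equivalence for every standard $\varepsilon>0$. By (T2), it is within any prescribed standard distance of a homeomorphism $\Psi:M\to M'$.

Take this distance small enough, and put $h=\Psi^{-1}\psi$ on $B(v,15s)$. Then $|\psi Fh-\psi|\le\delta/20$, which gives $|\tilde gh-\mathrm{id}|\le\delta s$. If $\tilde g(z)\in B(v,10s)$, then $\Psi(z)\in B(0,3/4)=\psi(B(v,15s))$, so $z$ lies in the image of $h$. Thus $h$ is a $\delta s$-chart over $B(v,10s)$.

By overspill, for some negligible $s$ such charts exist for all $v\in B(0,1)$. Lemma 3.2 gives an $s$-chart over $B(0,1)$. On $B(0,1)$ it is an approximant of $F'$. ∎

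## 7. The approximation theorem

**Theorem 7.1.** *Every coarse equivalence between regions in fans is approximable at every point.*

*Proof.* Place both fans in the same $\mathbb R^N$. A *model of rank $j$* is a germ $(\mathbb R^j\times C,0)$, where $C\subset\mathbb R^{N-j}$ is a fan.

The *type* of a point $(x,w)\in\mathbb R^j\times C$ is the sign vector of $w$, with negligible coordinates counted as zero. Setting those coordinates equal to zero gives a $\sim$-equivalent point of the fan. In a ball of visible radius about that point, membership in the fan depends only on the coordinates of $w$ that vanish there. Hence:

(∗) The germ at $(x,w)$ is coarsely equivalent, by an isometry, to a model depending only on its type. The rank of this model is $j$ plus the number of nonzero entries of the type.

Define the *depth* of a germ as the largest rank of a model coarsely equivalent to it. It lies in $\{0,\dots,N\}$ and is invariant under coarse equivalence. Call a model *maximal* if its rank equals its depth. Every germ is coarsely equivalent to a maximal model. We prove the following by downward induction on $j$.

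**Claim($j$).** *Every coarse equivalence from a model of rank $j$ to a maximal model is approximable.*

Claim($j$) implies that every coarse equivalence $f$ between two models of rank at least $j$ is approximable. Indeed, both can be regarded as models of rank $j$. If $e$ is a coarse equivalence from the target to a maximal model, then $e$ and $ef$ are approximable, and hence so is $f$. In particular, Claim(0) and (∗) imply the theorem.

Let $f:(\mathbb R^j\times C_1,0)\to(\mathbb R^k\times C,0)$ have maximal target, so that $k\ge j$. Let $g$ be an inverse. If $j<N$, assume Claim($j+1$).

By (∗), points of the target with $w\sim0$ have depth $k$, and all its other points have depth greater than $k$. So, for $y$ in the source region,
$$w(f(y))\sim0\iff y\text{ has depth }k.\tag{7.1}$$

Let $C_0$ be the union of the relatively open orthants of $C_1$ whose types have depth $k$. It contains $0$. We check that it is closed, and hence a fan. Let τ be a face of an orthant $\sigma\subset C_0$, and choose $y$ of type τ in the source region. Every ball of visible radius about $y$ contains points of type σ. By (4.1) and (7.1), $|w(f(y))|$ is smaller than every visible number. So $y$ has depth $k$, as required.

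Put $S=\mathbb R^j\times C_0$. By (7.1), $w(f(y))\sim0$ exactly when $y$ is $\sim$ to a point of $S$. Thus the first component of $f|_S$ is a coarse equivalence $f_0:(S,0)\to(\mathbb R^k,0)$. An inverse $g_0$ sends $x$ to a point of $S$ nearest to $g(x,0)$. By Proposition 6.1, $f_0$ is approximable at $0$. Hence so are $g_0$ and $g_0\times\mathrm{id}_C$.

Consider
$$f'=(g_0\times\mathrm{id}_C)\circ f:\ (\mathbb R^j\times C_1,0)\to(S\times C,0)=(\mathbb R^j\times(C_0\times C),0).$$
For $y\in S$ near $0$ we have $f'(y)\sim(y,0)$. So $f'$ satisfies condition (1) of Proposition 5.1.

For condition (2), let $y$ be near $0$ with $w(y)\not\sim0$. Such points exist only if $j<N$. By (∗), the germ at $y$ is isometric to a model of rank at least $j+1$. There are two cases.

* If $w(f(y))\sim0$, the germ at $f(y)$ is a translate of the maximal model.
* Otherwise it is isometric to a model of rank at least $k+1\ge j+1$.

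In both cases Claim($j+1$) shows that $f$, and hence $f'$, is approximable at $y$. By Proposition 5.1, $f'$ is approximable at $0$. Therefore so is $f$. ∎

## 8. Proofs of Theorem A and Corollary B

If $0$ is isolated in one of two equivalent germs, both cones are $\{0\}$. So assume that the cones have nonempty links $L,L'$.

### Periodic maps

Suppose that a homeomorphism $H:L\times\mathbb R\to L'\times\mathbb R$ commutes with translation by $T>0$. Identifying $(l,s)$ with $2^{s/T}l$ gives a homeomorphism Φ of the punctured cones with $\Phi(2v)=2\Phi(v)$. By compactness, $|\Phi(v)|/|v|$ is bounded above and away from zero. So Φ extends to a homeomorphism of the cones.

If $H$ is locally bi-Lipschitz, then Φ is bi-Lipschitz. Indeed, pairs with $|v|/2\le|v'|\le|v|$ can be scaled by a power of 2 into one compact annulus, where Φ is Lipschitz. For $|v'|\le|v|/2$, use $|v|+|v'|\le3|v-v'|$. The same applies to $\Phi^{-1}$.

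### Two consequences of polynomial boundedness

We use standard facts about definable sets from [DM].

First, there is $b>0$ such that, for all small $x\in X$ and $v\in C(X)$,
$$\operatorname{dist}(x,C(X))\le|x|^{1+b},\qquad\operatorname{dist}(v,X)\le|v|^{1+b},\tag{8.1}$$
and likewise for $Y$ (compare [KP1]). To see this, take the supremum of each distance over points of norm $r$, and divide by $r$. The first quotient tends to $0$ by the definition of $C(X)$ and compactness. For the second, the functions $v\mapsto\operatorname{dist}(rv,X)/r$ on the link are 1-Lipschitz. They tend to zero pointwise by the monotonicity theorem, and hence uniformly. Both quotients are definable in $r$, so they are bounded by a positive power of $r$.

Second, $L$ has a definable triangulation, which is bi-Hölder by the Łojasiewicz inequality. Realize the complex inside a standard simplex, so that the cone over it is a fan $K$. Homogeneous extension gives a norm-preserving homeomorphism $\Theta:K\to C(X)$ which is bi-Hölder on the links. Similarly we get $\Theta':K'\to C(Y)$.

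### The homeomorphism

Equivalence with one exponent implies equivalence with every smaller exponent. If the germs fail to be equivalent for some exponent less than 1, take that exponent as $\alpha_0$. So we may assume that they are bi-α-Hölder equivalent for every α < 1.

A sequence of equivalences with exponents increasing to 1 defines an internal bi-α-Hölder homeomorphism φ, with $1-\alpha$ a positive infinitesimal. Let $A_0\ge1$ be a Hölder constant of $\varphi^{\pm1}$. Let $r_0>0$ be such that their domains contain the $r_0$-balls of $X$ and $Y$. Choose the infinitesimal $t$ of §4 so small that
$$A_0\le t^{-(1-\alpha)},\qquad t^{1/2}<r_0.$$
Put $\Lambda=t^{-3(1-\alpha)}$. Then $1/\Lambda$ is visible.

Let $\varphi_t(x)=\varphi(tx)/t$. Since $A_0D^\alpha\le\Lambda D$ for $D\ge t^2$, we have
$$|\varphi_t(x)-\varphi_t(x')|\le\Lambda\max(|x-x'|,t),\tag{8.2}$$
and the same holds for $\varphi_t^{-1}$.

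For a set $E$, let $E^\flat$ consist of those $y\in E$ for which $|y|$ and $1/|y|$ are both visible. By (8.2), $\varphi_t$ is a bijection $(t^{-1}X)^\flat\to(t^{-1}Y)^\flat$. It preserves $\sim$ in both directions and changes norms by a factor of at most Λ.

By (8.1), every point of $(t^{-1}X)^\flat$ is $\sim$ to a point of $C(X)^\flat$, and conversely. Such points can be chosen by internal maps, by minimizing distance to within $t$. The same holds for $Y$. Finally, $\Theta^{\pm1}$ and $\Theta'^{\pm1}$ preserve $\sim$ on the sets marked $\flat$. Indeed, there $y\sim y'$ is equivalent to $|y|\sim|y'|$ together with $y/|y|\sim y'/|y'|$.

Composing these maps gives a coarse equivalence $f:K^\flat\to K'^\flat$. Both $f$ and its inverse change norms by a factor of at most $2\Lambda$.

Use the radial coordinate $s=\log|y|/\log(3\Lambda)$. By Theorem 7.1 and Lemma 4.2, $f$ has an approximant $h$ on $\{|s|<100\}$. It moves $s$ by at most 1. By Lemma 4.1, its image contains $\{|s|<90\}$. Identifying links by Θ and Θ′, we see that $(h,h^{-1})$ is a 1-pair over $(-90,90)$.

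Since $c_1=72$, Lemma 3.1 gives an internal homeomorphism $L\times\mathbb R\to L'\times\mathbb R$ commuting with a translation. The spaces $L,L'$ are standard, so by transfer an ordinary such homeomorphism $H$ exists. This proves the first assertion of Theorem A.

### Part (a)

Sampaio's theorem, in its global form for definable sets [S1, SS], gives a bi-Lipschitz homeomorphism $C(X)\to C(Y)$ fixing $0$, with some constant $\Lambda>1$. In the coordinate $s=\log|v|/\log\Lambda$, this map and its inverse form a locally Lipschitz 1-pair over $\mathbb R$. Lemma 3.1 produces a periodic, locally bi-Lipschitz $H$, and hence a bi-Lipschitz Φ.

### Part (b)

We may work with one component of $L$ at a time.

Suppose that $\dim L\ne3$. The periodic homeomorphism $H$ descends to $L\times S^1\to L'\times S^1$. Approximate this map by a bi-Lipschitz homeomorphism, using (T4). For a close approximation, the two $S^1$-components differ by a small continuous real function. So the approximation lifts to a periodic, locally bi-Lipschitz homeomorphism $L\times\mathbb R\to L'\times\mathbb R$.

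Suppose that $\dim L=3$. The region between $H(L\times0)$ and a distant slice $L'\times\{s\}$ is a topological h-cobordism. By (T5) and (T4), $L$ and $L'$ are bi-Lipschitz homeomorphic. Take the product with $\mathrm{id}_{\mathbb R}$. This completes the proof of Theorem A. ∎

### Proof of Corollary B

Place $X$ and $Y$ in the same $\mathbb R^n$. Put $X_{p+1}=X_{p+2}=X$ and $Y_{p+1}=Y_{p+2}=Y$. Let $E_i=\mathbb R^{i(n+1)}$ and $E=\bigoplus_{i=1}^{p+2}E_i$. In $\mathbb R^n\times E$ define
$$\hat X=\bigcup_iX_i\times E_i,\qquad\hat Y=\bigcup_iY_i\times E_i,$$
and take $\alpha_0=\alpha_0(\hat X,\hat Y)$. If φ is as in the statement, then $\varphi\times\mathrm{id}$ is a bi-α-Hölder equivalence $\hat X\to\hat Y$. Theorem A gives $\Phi:C(\hat X)\to C(\hat Y)$.

The cone $C(\hat X)$ is the union of the sets $P_i=C(X_i)\times E_i$. Each $P_i$ is the closure of the set of points where the local dimension lies in $[i(n+1),\,i(n+1)+n]$. So Φ maps $P_i$ onto $C(Y_i)\times E_i$. For $i\le p+1$ we have $P_i\cap P_{p+2}=C(X_i)\times0$. Hence Φ restricts to the required homeomorphism. ∎

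## 9. Sharpness

**No threshold works for all pairs of germs.** For rational $b>1$, the map $x\mapsto(|x|,\operatorname{sgn}(x)|x|^b)$ is a bi-$(1/b)$-Hölder equivalence from a line to a semialgebraic cusp. The tangent cones are a line and a half-line.

**Polynomial boundedness cannot be dropped.** The graph of $|x\log|x||$ is bi-α-Hölder equivalent to a line for all α < 1, and its tangent cone is a half-line [S2].

**Φ cannot in general commute with all dilations, even for α = 1.** Such a Φ would give a homeomorphism of the links. Milnor's manifolds $L(7,1)\times S^4$ and $L(7,2)\times S^4$ have diffeomorphic products with $\mathbb R$. They are not homeomorphic, by [M] and the topological invariance of torsion. Embed them smoothly and semialgebraically in spheres. Applying (3.1) and Lemma 3.1 to an end-preserving diffeomorphism of the products shows that the two cones are bi-Lipschitz equivalent.

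## References

[BL] A. Bernig, A. Lytchak, *Tangent spaces and Gromov–Hausdorff limits of subanalytic spaces*, J. Reine Angew. Math. 608 (2007).

[C] J. W. Cannon, *Shrinking cell-like decompositions of manifolds. Codimension three*, Ann. of Math. 110 (1979).

[CF] T. A. Chapman, S. Ferry, *Approximating homotopy equivalences by homeomorphisms*, Amer. J. Math. 101 (1979).

[DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).

[FS] A. Fernandes, J. E. Sampaio, *On Lipschitz rigidity of complex analytic sets*, J. Geom. Anal. 30 (2020).

[HNNV] A. V. Q. Huynh, M. B. Nguyen, N. X. V. Nguyen, M. Q. Vu, *Bi-Hölder invariants in o-minimal structures*, arXiv:2511.18402.

[K] V. Kapovitch, *Perelman's stability theorem*, arXiv:math/0703002.

[KP1] S. Koike, L. Paunescu, *The directional dimension of subanalytic sets is invariant under bi-Lipschitz homeomorphisms*, Ann. Inst. Fourier 59 (2009).

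[KP2] S. Koike, L. Paunescu, *Applications of the sequence selection property to bi-Lipschitz geometry*, Eur. J. Math. 5 (2019).

[KS] S. Kwasik, R. Schultz, *Vanishing of Whitehead torsion in dimension four*, Topology 31 (1992).

[LN] A. Lytchak, K. Nagano, *Topological regularity of spaces with an upper curvature bound*, arXiv:1809.06183.

[M] J. Milnor, *Two complexes which are homeomorphic but combinatorially distinct*, Ann. of Math. 74 (1961).

[S1] J. E. Sampaio, *Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones*, Selecta Math. 22 (2016); arXiv:1412.3049.

[S2] J. E. Sampaio, *Log-Lipschitz and Hölder regularity imply smoothness for complex analytic sets*, arXiv:2404.06943.

[Si] L. C. Siebenmann, *Deformation of homeomorphisms on stratified sets*, Comment. Math. Helv. 47 (1972).

[SS] J. E. Sampaio, E. C. da Silva, *On bi-Lipschitz invariance and the uniqueness of tangent cones*, J. Singul. 25 (2022).

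[T] V. G. Turaev, *Towards the topological classification of geometric 3-manifolds*, in Lecture Notes in Math. 1346, Springer, 1988.

[TV] P. Tukia, J. Väisälä, *Lipschitz and quasiconformal approximation and extension*, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981).
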